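\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,cite}

\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\var}{var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Intervals in lattices of semigroup and monoid varieties]
{Intervals in the lattices\\ of semigroup and monoid varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, up to isomorphism, all intervals of the lattice of semigroup
varieties and of the lattice of monoid varieties: in both cases they are
precisely the duals of algebraic lattices with at most countably many compact
elements. In particular, every finite lattice is such an interval. It also
follows that lattice universal monoid varieties exist, which answers a
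question of Gusev and Lee.
\end{abstract}

\maketitle

\section{Introduction and summary}

Let $\mathbf{SEM}$ and $\mathbf{MON}$ be the lattices of all semigroup
varieties and of all monoid varieties, ordered by inclusion. The
surveys~\cite{SVV-09,GLV-22} give an account of the extensive literature on
them. A recurring question there is which lattice-theoretical restrictions
these lattices obey. There are restrictions of a global nature. For instance,
Shaprynski\v{\i} and Vernikov~\cite{SV-10} classified the lower-modular
elements of $\mathbf{SEM}$ and found that all of them are modular. In this
article we settle the local form of the question by describing all intervals
of $\mathbf{SEM}$ and $\mathbf{MON}$.

A complete lattice is \emph{algebraic} if each of its elements is a join of
compact ones. Let us call a lattice \emph{countably coalgebraic} if its dual
is algebraic and has at most countably many compact elements. If $\mathcal V$
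is a variety of algebras of at most countable type then every interval of its
subvariety lattice $L(\mathcal V)$ is countably coalgebraic.
Je\v{z}ek~\cite{Jezek-76} proved that every countably coalgebraic lattice
arises in this way when one is free to choose $\mathcal V$.

For semigroups, the strongest results of this kind known to us concern the
partition lattice $\Pi$ of a countably infinite set. A variety $\mathcal V$
is \emph{lattice universal} if $L(\mathcal V)$ has an interval
anti-isomorphic to $\Pi$. Burris and Nelson~\cite{Burris-Nelson-71} showed
that the semigroup variety given by $x^2=x^3$ is lattice universal, and
Je\v{z}ek~\cite{Jezek-76} did the same for $x^2=0$ (that is, for
$x^2y=yx^2=x^2$). These theorems supply many sublattices of $\mathbf{SEM}$
but few intervals, since every interval of $\Pi$ is a direct product of
partition lattices. For monoids, Gusev and Lee~\cite{Gusev-Lee-20} realized
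the duals of finite partition lattices as intervals and asked whether a
lattice universal variety exists. The question is repeated
in~\cite[Section~4]{GLV-22} and~\cite{Gusev-22}. The survey~\cite{GLV-22}
also asks whether the dual of $\Pi$ embeds in $\mathbf{MON}$ at all (an
unpublished embedding had been mentioned as a private communication
in~\cite{Gusev-17}). Our main result is

\begin{theorem}
\label{main}
For a lattice $L$, the following are equivalent:
\begin{itemize}
\item[\textup{a)}] $L$ is isomorphic to an interval of $\mathbf{SEM}$;
\item[\textup{b)}] $L$ is isomorphic to an interval of $\mathbf{MON}$;
\item[\textup{c)}] $L$ is countably coalgebraic.
\end{itemize}
\end{theorem}

\begin{corollary}
\label{finite}
Every finite lattice, as well as the subvariety lattice of every variety of
algebras of at most countable type, is isomorphic to an interval of
$\mathbf{SEM}$ and to an interval of $\mathbf{MON}$. In particular, each of
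these two lattices is isomorphic to an interval of the other.\qed
\end{corollary}

We can also say where such intervals are located. The \emph{Zimin words} are
defined by $Z_1\equiv z_1$ and $Z_{k+1}\equiv Z_kz_{k+1}Z_k$, where $\equiv$
is the equality of words. A word $u$ is an \emph{isoterm} for a variety if
the variety satisfies no identity $u=v$ with $v\not\equiv u$. We write
$\Sub(G)$ for the subgroup lattice of a group $G$.

\begin{theorem}
\label{located}
Let $\mathcal V$ be a variety of semigroups \textup[monoids\textup] given by
identities in a bounded number of letters, and let all Zimin words be
isoterms for $\mathcal V$. Then $L(\mathcal V)$ has an interval
anti-isomorphic to $\Sub(G)$, where $G$ is the free group of rank~$2$, all of
whose members satisfy $x^2=0$ \textup[respectively $x^2=x^3$ and
$x^2y=yx^2$\textup]. Every countably coalgebraic lattice is isomorphic to a
subinterval of this interval.
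\end{theorem}

The theorem applies, for example, to every finitely based variety containing
the six-element Brandt monoid, since Zimin words are isoterms for this
monoid~\cite{Sapir-87}. It answers both questions about monoids quoted above.

\begin{corollary}
\label{monoids}
The monoid variety given by $x^2=x^3$ and $x^2y=yx^2$ is lattice
universal.\qed
\end{corollary}

Apart from difficulties of Burnside type in groups, the condition on Zimin
words is also necessary. Let $M_\omega$ be the lattice consisting of $0$, $1$
and a countably infinite antichain.

\begin{theorem}
\label{dichotomy}
Let $\mathcal V$ be a finitely based variety of semigroups or monoids in
which all periodic groups are locally finite. The following are equivalent:
\begin{itemize}
\item[\textup{a)}] every countably coalgebraic lattice is isomorphic to an
interval of $L(\mathcal V)$;
\item[\textup{b)}] $\mathcal V$ is lattice universal;
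\item[\textup{c)}] $M_\omega$ is embeddable in $L(\mathcal V)$;
\item[\textup{d)}] all Zimin words are isoterms for $\mathcal V$.
\end{itemize}
\end{theorem}

For semigroups, the equivalence of b) and d) is known,
see~\cite[Section~12]{SVV-09}.

The idea of the proof comes from Volkov's description~\cite{Volkov-94} of
overcommutative varieties by congruences of $G$-sets, a key tool
in~\cite{SV-10}. There a finite group acts on a finite set of words by
renaming letters. We let a free monoid act on an infinite set of words by
substitutions that increase length, and then identify words so that the
action becomes that of a free group. The theorem of Repnitski\v{\i} and
T\r{u}ma~\cite{Repnitskii-Tuma-08} on intervals in subgroup lattices then
applies. The shape of our substitutions and the way we decode them are
adapted from Sapir~\cite{Sapir-87}.

There are three further sections. Section~\ref{prel} recalls known facts and
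constructs the required set of words. Theorem~\ref{located} is proved in
Section~\ref{proof}, and the other two theorems are deduced in
Section~\ref{rest}.

\section{Preliminaries}
\label{prel}

\subsection{Words and identities}

We fix the alphabet $A=\{z_1,z_2,\dots\}$. A \emph{word} is an element of the
free monoid $A^*$, and a \emph{substitution} is an endomorphism of $A^*$.
Maps are composed from right to left. For a word $u$, we denote by $c(u)$ its
set of letters, by $\ell(u)$ its length, and by $\ell_x(u)$ the number of
occurrences of $x$ in it. If $Y\subseteq A$ then $u_Y$ is obtained from $u$
by deleting all letters outside $Y$. A substitution \emph{erases} $Y$ if it
takes every letter of $Y$ to the empty word. It is \emph{non-erasing} if it
takes no letter to the empty word.

Semigroups and monoids will be treated together. In the \emph{semigroup case}
we put $F=A^+$, and in the \emph{monoid case} $F=A^*$. An \emph{elementary
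map} is a triple $\mu=(p,\psi,q)$, where $p,q\in A^*$ and $\psi$ is a
substitution, required to be non-erasing in the semigroup case. It acts on
$F$ by $\mu(u)\equiv p\psi(u)q$, and we say that it erases $Y$ if $\psi$
does. Elementary maps are composed by the rule
$$(p',\psi',q')(p,\psi,q)=\bigl(p'\psi'(p),\,\psi'\psi,\,\psi'(q)q'\bigr).$$
The fully invariant congruences on $F$ are exactly the equivalences stable
under all elementary maps. Their lattice is anti-isomorphic to $\mathbf{SEM}$
or $\mathbf{MON}$, according to the case. A word $v$ is an isoterm for the
variety given by an identity system $\Sigma$ if and only if $v\equiv\mu(u)$
implies $v\equiv\mu(u')$ whenever $\mu$ is elementary and one of $u=u'$,
$u'=u$ belongs to $\Sigma$.

\subsection{Two known results}

The first result is the countable version of a theorem of
T\r{u}ma~\cite{Tuma-89}.

\begin{proposition}[{\cite{Repnitskii-Tuma-08}}]
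\label{RT}
Each algebraic lattice with at most countably many compact elements is
isomorphic to an interval in the subgroup lattice of some countable
group.\qed
\end{proposition}

The second one is needed only for Theorem~\ref{dichotomy}.

\begin{proposition}[{\cite{Sapir-87}}]
\label{Sapir}
Let $\mathcal V$ be a finitely based periodic semigroup variety whose groups
are locally finite. If some Zimin word is not an isoterm for $\mathcal V$
then $\mathcal V$ is locally finite.\qed
\end{proposition}

\subsection{Words determined by their images in Zimin words}

A \emph{placement} of a non-empty word $u$ is a non-erasing substitution
$\theta$ such that $\theta(u)$ is a factor of a Zimin word. We call $u$
\emph{$Z$-determined} if, for every word $v\not\equiv u$, there is a
placement $\theta$ of $u$ with $\theta(v)\not\equiv\theta(u)$. If all Zimin
words are isoterms for a variety then so are all $Z$-determined words.
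Renaming letters preserves the property of being $Z$-determined. Part~(ii) of
the next lemma is a variant of the insertion of letters used in the theory of
unavoidable words~\cite{BEM-79,Zimin-82}.

\begin{lemma}
\label{insertion}
Let $u$ be a $Z$-determined word.
\begin{itemize}
\item[\textup{(i)}] Every non-empty factor of $u$ is $Z$-determined.
\item[\textup{(ii)}] Let $Y\subseteq c(u)$ and $y\notin c(u)$. The word
obtained from $u$ by inserting $y$ immediately after \textup[before\textup]
every occurrence of a letter from $Y$ is $Z$-determined.
\end{itemize}
Moreover, every non-empty word without repeated letters is $Z$-determined.
\end{lemma}

\begin{proof}
(i) Let $u\equiv pu'q$ and $v\not\equiv u'$. A placement of $u$ that
distinguishes $u$ from $pvq$ is a placement of $u'$ that distinguishes $u'$
from $v$.

(ii) Zimin words are palindromes, so it suffices to treat insertion on the
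right. Let $\iota$ be the substitution that takes each $z\in Y$ to $zy$ and
fixes the other letters. Suppose that a word $v$ has the same image as
$\iota(u)$ under every placement of $\iota(u)$. We have to show that
$v\equiv\iota(u)$.

Define an injective substitution $\zeta$ by $\zeta(z_k)\equiv z_{k+1}z_1$. By
induction, $Z_{k+1}\equiv z_1\zeta(Z_k)$. The word $u$ has placements; let
$\theta$ be any of them. Define a non-erasing substitution $\theta'$ by
$$\theta'(y)\equiv z_1,\qquad
\theta'(z)z_1\equiv\zeta\theta(z)\ \text{ for }z\in Y,\qquad
\theta'(z)\equiv\zeta\theta(z)\ \text{ otherwise.}$$
Then $\theta'\iota(z)\equiv\zeta\theta(z)$ for all $z\ne y$. Hence $\theta'$
is a placement of $\iota(u)$, and $\theta'(v)\equiv\zeta\theta(u)$. The
latter word has even length, and $z_1$ occupies exactly its even positions.
Now $\theta'(z)$ begins with $z_1$ if and only if $z=y$, and it ends with a
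letter other than $z_1$ if and only if $z\in Y$. Consequently, in $v$ every
letter from $Y$ is followed by $y$, and every $y$ is preceded by a letter
from $Y$. Thus $v\equiv\iota(v')$, where $v'$ is $v$ with $y$ deleted. We
obtain $\zeta\theta(v')\equiv\theta'(v)\equiv\zeta\theta(u)$, whence
$\theta(v')\equiv\theta(u)$. Since $\theta$ was arbitrary, $v'\equiv u$.

Finally, a single letter is $Z$-determined: send it to $z_1$ and all other
letters to $z_2$. The last claim follows from this and~(ii).
\end{proof}

From now on we fix an integer $n\ge2$. Consider a factorization $v\equiv
p\psi(u)q$, where $\psi$ is any substitution. A \emph{lift} of it is a word
$\hat v\equiv\hat p\hat\psi(u)\hat q$, where $\hat\psi$ is a substitution,
such that
$$\chi(\hat p)\equiv p,\qquad\chi(\hat q)\equiv q,\qquad
\chi\hat\psi(x)\equiv\psi(x)\ \text{ for all }x\in c(u)$$
for some substitution $\chi$ taking letters to letters. A non-empty word $v$
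is \emph{tame} if each of its factorizations $p\psi(u)q$ with $|c(u)|\le n$
has a $Z$-determined lift. Clearly, $Z$-determined words are tame.

\begin{lemma}
\label{tame isoterm}
Let $\mathcal V$ be given by identities in at most $n$ letters, and let all
Zimin words be isoterms for $\mathcal V$. Then every tame word is an isoterm
for $\mathcal V$.
\end{lemma}

\begin{proof}
Let $v\equiv p\psi(u)q$ be tame, where $(p,\psi,q)$ is an elementary map and
$u=u'$ is a defining identity of $\mathcal V$, read in either direction. Take
a $Z$-determined lift $\hat v\equiv\hat p\hat\psi(u)\hat q$. Using letters
that do not occur in $\hat v$, and redefining $\chi$ on them, we may arrange
that $\chi\hat\psi(x)\equiv\psi(x)$ also for $x\in c(u')\setminus c(u)$. The
words $\hat\psi(x)$ and $\psi(x)$ have equal lengths for $x\in c(uu')$.
Therefore, in either case, $\mathcal V$ satisfies
$\hat v=\hat p\hat\psi(u')\hat q$. Since $\hat v$ is an isoterm, the two
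sides coincide. Applying $\chi$, we get $v\equiv p\psi(u')q$.
\end{proof}

\subsection{Codes}

Choose $m\ge3$ with $(n+2)(m+1)\le2^{m-1}$. Let $E=\mathbb F_2^m$ and
$r=2^m$. A subset of $E$ with more than $2^{m-1}$ points lies in no affine
hyperplane, and so contains an affine basis. Hence we can successively select
$n+2$ disjoint affine bases of $E$. Distributing the remaining points
arbitrarily, we get a partition $E=E_1\cup\dots\cup E_{n+2}$ in which every
class contains an affine basis. We order $E$ linearly so that
$E_1<E_2<\dots<E_{n+2}$.

Put $X=E\times\mathbb F_2$, order $X$ lexicographically, and identify it with
a subset of $A$. The sets $\{e\}\times\mathbb F_2$ are called \emph{columns},
and the sets $I_j=E_j\times\mathbb F_2$ are called \emph{zones}. A word over
$X$ is \emph{increasing} if its letters appear in strictly increasing order.
A \emph{code} is a homomorphism $\gamma\colon B^*\to X^*$, where
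$B\subseteq A$, such that
\begin{itemize}
\item the words $\gamma(b)$, $b\in B$, are increasing;
\item for each zone $I$, the words $\gamma(b)_I$, $b\in B$, are non-empty and
pairwise distinct.
\end{itemize}

An \emph{$I$-run} of a word is a maximal non-empty segment of it consisting
of letters from the zone $I$. If $v\equiv b_1\cdots b_k$ with $b_i\in B$ then
the $I$-runs of $\gamma(v)$ are $\gamma(b_1)_I,\dots,\gamma(b_k)_I$. Indeed,
$I$ is an interval of $X$, and each $\gamma(b_i)$ is increasing and meets
every zone. We say that the run $\gamma(b)_I$ \emph{encodes} the letter $b$,
which it determines uniquely.

\begin{lemma}
\label{decoding}
Let $\gamma$ be a code and $\gamma(v)\equiv p\psi(u)q$. Suppose that none of
the words $p$ and $\psi(x)$, $x\in c(u)$, ends with a letter from a zone $I$.
Then every $I$-run of $\gamma(v)$ lies within a single factor $p$, $\psi(x)$
or $q$, and
$$v\equiv p'\psi'(u)q',$$
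where $p'$, $\psi'(x)$ and $q'$ are the sequences of letters encoded by the
$I$-runs of $p$, $\psi(x)$ and $q$ respectively.
\end{lemma}

\begin{proof}
If a run met two of the factors then the earlier one would end with a letter
from $I$. So the $I$-runs of $\gamma(v)$ are just the $I$-runs of the
factors, taken in order.
\end{proof}

\begin{lemma}
\label{tame code}
If $\gamma\colon B^*\to X^*$ is a code and $v\in B^*$ is tame then
$\gamma(v)$ is tame.
\end{lemma}

\begin{proof}
Let $\gamma(v)\equiv p\psi(u)q$ with $|c(u)|\le n$. There are $n+2$ zones, so
Lemma~\ref{decoding} applies to one of them, say $I$. The resulting
factorization $v\equiv p'\psi'(u)q'$ has a $Z$-determined lift
$v''\equiv p''\psi''(u)q''$; let $\chi'$ be the corresponding
letter-to-letter substitution. After renaming, we may assume that
$c(v'')\cap X=\varnothing$.

Let $X^-$ be the union of the zones preceding $I$, and put
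$X^+=X\setminus X^-$. For $z\in c(v'')$, write
$\gamma\chi'(z)\equiv\alpha_zx_z\beta_z$, where $x_z$ is the first letter of
this word that lies in $I$. Then $\alpha_z$ and $\beta_z$ are increasing
words over $X^-$ and $X^+$ respectively. Let $\hat v$ be the image of $v''$
under the substitution $z\mapsto\alpha_zz\beta_z$.

The word $\hat v$ can be built from $v''$ as follows. Take the letters
$y\in X^+$ in decreasing order, and insert $y$ immediately after every $z$
with $y\in c(\beta_z)$. Then take the letters $y\in X^-$ in increasing order,
and insert $y$ immediately before every $z$ with $y\in c(\alpha_z)$. Each
step introduces a new letter, so $\hat v$ is $Z$-determined by
Lemma~\ref{insertion}(ii).

On the other hand, $\hat v$ is obtained from $\gamma(v)$ by replacing, for
each $k$, the first letter of the $k$th $I$-run with the $k$th letter of
$v''$. In every factor $\psi(x)$ of our factorization, the letters put in are
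those of $\psi''(x)$, in order. Hence all these factors turn into one and the
same word $\hat\psi(x)$, and $\hat v\equiv\hat p\hat\psi(u)\hat q$, where
$\hat p$ and $\hat q$ come from $p$ and $q$. The substitution that fixes the
letters of $X$ and takes each $z\in c(v'')$ to $x_z$ shows that $\hat v$ is a
lift.
\end{proof}

\subsection{Three substitutions}

Let $f_1,f_2,f_3\colon E\to\mathbb F_2$ be the characteristic functions of
three distinct points. If $i\ne j$ then $f_i+f_j$ takes the value $1$ at
exactly two points, and so is not affine because $m\ge3$. Let $d\cdot e$ be
the standard scalar product on $E$. For $i=1,2,3$ and $(d,\varepsilon)\in X$,
put
$$\varphi_i(d,\varepsilon)\equiv
\prod_{e\in E}\bigl(e,\ \varepsilon+d\cdot e+f_i(d)\bigr),$$
the product being taken in increasing order of $e$. Letters outside $X$ are
fixed by $\varphi_i$. The affine function
$e\mapsto\varepsilon+d\cdot e+f_i(d)$ determines $(d,\varepsilon)$, and it is
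determined by its restriction to any $E_j$. Thus the restriction of
$\varphi_i$ to $X^*$ is a code.

Let $S$ be the free monoid over $\{1,2,3\}$. For $s=i_1\cdots i_k\in S$, put
$\varphi_s=\varphi_{i_1}\cdots\varphi_{i_k}$. All words $\varphi_s(x)$ with
$x\in X$ have length $r^k$. Each $\varphi_i$ commutes with the substitution
$(d,\varepsilon)\mapsto(d,\varepsilon+1)$. Therefore $\varphi_s(d,0)$ and
$\varphi_s(d,1)$ differ in every position.

\begin{lemma}
\label{cancellation}
Let $s,t\in S$, and let $\psi$ be a substitution such that $\psi\varphi_t$
and $\varphi_s$ agree on $X$. Then $s=s't$ for some $s'\in S$, and $\psi$
agrees with $\varphi_{s'}$ on $X$.
\end{lemma}

\begin{proof}
By induction on the length of $t$, it suffices to consider
$t=i\in\{1,2,3\}$. Put $\Delta(e)=\ell(\psi(e,0))-\ell(\psi(e,1))$. The words
$\psi\varphi_i(d,0)$ and $\psi\varphi_i(d,1)$ have equal lengths, whence
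$$\sum_{e\in E}(-1)^{d\cdot e}\Delta(e)=0\quad\text{for all }d\in E.$$
The matrix $\bigl((-1)^{d\cdot e}\bigr)$ has pairwise orthogonal non-zero
rows, so $\Delta=0$. Thus, in the product
\begin{equation}
\label{first}
\varphi_s(d,\varepsilon)\equiv
\prod_{e\in E}\psi\bigl(e,\ \varepsilon+d\cdot e+f_i(d)\bigr),
\end{equation}
the positions occupied by each factor do not depend on $(d,\varepsilon)$. In
particular, at most two letters can appear in a given position as
$(d,\varepsilon)$ varies. Since $|X|>2$, the word $s$ is not empty. Let
$s=s'j$ with $j\in\{1,2,3\}$. Then also
\begin{equation}
\label{second}
\varphi_s(d,\varepsilon)\equiv
\prod_{e'\in E}\varphi_{s'}\bigl(e',\ \varepsilon+d\cdot e'+f_j(d)\bigr).
\end{equation}
Consider any position. Let it belong to the factor indexed by $e$
in~\eqref{first} and to the factor indexed by $e'$ in~\eqref{second}. The
letter in this position is determined by $\varepsilon+d\cdot e+f_i(d)$, and
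it determines $\varepsilon+d\cdot e'+f_j(d)$. So the second of these elements
of $\mathbb F_2$ is a function of the first. Varying $\varepsilon$, we see
that this function is a bijection, that is, the addition of a constant. Hence
$d\cdot(e+e')+f_i(d)+f_j(d)$ does not depend on $d$. This forces $i=j$, and
then $e=e'$. Therefore~\eqref{first} and~\eqref{second} coincide factor by
factor, and $\psi$ agrees with $\varphi_{s'}$ on $X$.
\end{proof}

\subsection{A rigid set of words}

Let $N=2r$, and let $x_1<\dots<x_N$ be the letters of $X$. Put $X_0=X$ and
$X_k=X\setminus\{x_k\}$ for $1\le k\le N$. We split each $X_k$ into disjoint
sets $P_k$ and $Q_k$ so that, for every zone $I$, the $2N+2$ sets $P_k\cap I$
and $Q_k\cap I$ are pairwise distinct and differ from $\varnothing$ and $I$.
This can be done in each zone separately, for $k=0,1,\dots,N$ in turn.
Indeed, $|X_k\cap I|\ge2m+1$, so there are at least $2^{2m+1}=N^2/2$ choices
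for $P_k\cap I$. At most $2N+2$ sets are to be avoided, each of them excludes
at most two choices, and $N^2/2>4N+4$ because $N\ge16$.

Let $h\equiv x_1\cdots x_N$. Let $h_k$ be the increasing word with the set of
letters $P_k$ followed by the increasing word with the set of letters $Q_k$.
Put
$$w\equiv h\,h_0\,h\,h_1\cdots h\,h_N\,h,\qquad
w_s\equiv\varphi_s(w),\qquad W=\{w_s\mid s\in S\}.$$
Since $\varphi_i(d,0)$ and $\varphi_i(d,1)$ together contain all letters of
$X$, we have $c(w_s)=X$ for every $s$. By the choice of $P_k$ and $Q_k$, the
word $w$ is the image of
\begin{equation}
\label{preimage}
b\,b_0b_0'\,b\,b_1b_1'\cdots b\,b_Nb_N'\,b
\end{equation}
under the code that takes $b$ to $h$ and takes $b_k$, $b_k'$ to the two
increasing words that make up $h_k$.

\begin{lemma}
\label{W tame}
All words in $W$ are tame.
\end{lemma}

\begin{proof}
Start with the word $zb_0b_0'\cdots b_Nb_N'$, which has no repeated letters.
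Insert $b$ after $z$ and after each $b_k'$, and remove the first letter. The
result is the word~\eqref{preimage}, which is therefore $Z$-determined by
Lemma~\ref{insertion}. It remains to apply Lemma~\ref{tame code} repeatedly.
\end{proof}

\begin{lemma}
\label{rigid}
Let $w_s\equiv p\psi(w)q$, where the substitution $\psi$ does not erase $X$.
Then $p$ and $q$ are empty, and $\psi$ agrees with $\varphi_s$ on $X$.
\end{lemma}

\begin{proof}
Note that $\psi(h)$ is non-empty and
\begin{equation}
\label{difference}
\ell(\psi(x_k))=\ell(\psi(h_0))-\ell(\psi(h_k))\quad\text{for }1\le k\le N.
\end{equation}
We use induction on the length of $s$.

Let $s$ be empty. Every letter of $X$ occurs in $w$ exactly $2N+2$ times,
whence $\ell_y(\psi(w))=(2N+2)\ell_y(\psi(h))$ for each $y$. So the factor
$\psi(w)$ of $w$ contains either all occurrences of a given letter or none of
them. Being non-empty, it meets both the first and the last copy of $h$ in
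$w$. Then it contains the second copy, and hence every letter. Thus $p$ and
$q$ are empty, and $\psi(h)$ is the prefix of $w$ of length $N$, that is,
$\psi(h)\equiv h$.

The only $I_1$-runs of $w$ that contain all letters of $I_1$ are those in the
$N+2$ displayed copies of $h$. Hence $h$ has no other occurrences in $w$. Now
$w\equiv h\psi(h_0)h\cdots h\psi(h_N)h$ yields $\psi(h_k)\equiv h_k$ for all
$k$. By~\eqref{difference}, each $\psi(x_k)$ is a letter, and
$\psi(h)\equiv h$ gives $\psi(x_k)\equiv x_k$.

Now let $s=is'$, so that $w_s\equiv\varphi_i(w_{s'})$. Two letters of this
word belong to the same column if and only if their positions are congruent
modulo $r$. Comparing the first letters of the two copies of $\psi(h)$ in the
factor $\psi(h)\psi(h_k)\psi(h)$, we see that $r$ divides
$\ell(\psi(h))+\ell(\psi(h_k))$ for $0\le k\le N$. By~\eqref{difference}, $r$
divides $\ell(\psi(x))$ for every $x\in X$. It follows that the last letters
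of all non-empty words among $p$ and the $\psi(x)$ lie in one column.

Choose a zone $I$ that does not contain this column. Lemma~\ref{decoding}
gives $w_{s'}\equiv p'\psi'(w)q'$. Every $I$-run has exactly one letter from
each column of $I$, while $\psi(x)$ has $\ell(\psi(x))/r$ letters from each
column. Hence $\ell(\psi(x))=r\ell(\psi'(x))$ for $x\in X$. In particular,
$\psi'$ does not erase $X$, and by the induction hypothesis it agrees with
$\varphi_{s'}$ on $X$. Therefore $\ell(\psi(x))=\ell(\varphi_s(x))$ for all
$x\in X$. Together with $\varphi_s(w)\equiv p\psi(w)q$, this proves the
claim.
\end{proof}

\begin{proposition}
\label{action}
The words $w_s$, $s\in S$, are pairwise distinct. If an elementary map
$\mu=(p,\psi,q)$ takes some word of $W$ into $W$ then either $\mu$ erases
$X$, or $p$ and $q$ are empty and there is $s\in S$ such that
$\mu(w_t)\equiv w_{st}$ for all $t\in S$.
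\end{proposition}

\begin{proof}
Suppose that $\mu(w_{t_0})\equiv w_{s_0}$ and $\mu$ does not erase $X$. Since
$c(w_{t_0})=X$, the substitution $\psi\varphi_{t_0}$ does not erase $X$
either. By Lemma~\ref{rigid}, $p$ and $q$ are empty and $\psi\varphi_{t_0}$
agrees with $\varphi_{s_0}$ on $X$. By Lemma~\ref{cancellation}, $s_0=st_0$
for some $s$, and $\psi$ agrees with $\varphi_s$ on $X$. This proves the
second claim. If $\mu$ is the identity map then $s$ is empty by comparison of
lengths, which proves the first claim.
\end{proof}

\section{Proof of Theorem~\ref{located}}
\label{proof}

Let $\mathcal V$ be given by identities in at most $n$ letters, where
$n\ge2$. Zimin words contain no non-empty squares, so they remain isoterms
when we add $x^2=0$ [respectively $x^2=x^3$ and $x^2y=yx^2$] to the defining
identities. We may thus assume that these identities hold in $\mathcal V$.
Let $W$ be the set constructed in Section~\ref{prel} for this $n$. By
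Lemmas~\ref{tame isoterm} and~\ref{W tame}, it consists of isoterms for
$\mathcal V$.

Let $G$ be the free group on $g_1,g_2$, and put $g_3=(g_1g_2)^{-1}$. The rule
$i\mapsto g_i$ extends to a monoid homomorphism $s\mapsto\bar s$ from $S$
onto $G$. Define $\delta\colon W\times W\to G$ by
$$\delta(w_s,w_t)=\bar s^{\,-1}\,\bar t.$$
Then $\delta(a,a')\delta(a',a'')=\delta(a,a'')$. For any $a\in W$ and
$g\in G$, there is $b\in W$ with $\delta(a,b)=g$. Proposition~\ref{action}
gives the following alternative.
\begin{itemize}
\item[$(*)$] If an elementary map $(p,\psi,q)$ takes some word of $W$ into
$W$ then either it erases $X$, and so is constant on $W$, or it has empty $p$
and $q$, takes $W$ into $W$ and preserves $\delta$.
\end{itemize}

For a subgroup $H$ of $G$, let $\sigma_H$ consist of all pairs
$(u,v)\in F\times F$ such that, for every elementary map $\mu$, either
$\mu(u),\mu(v)\notin W$, or
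$$\mu(u),\mu(v)\in W\quad\text{and}\quad
\delta\bigl(\mu(u),\mu(v)\bigr)\in H.$$
This is an equivalence stable under elementary maps, that is, a fully
invariant congruence. The identity map and $(*)$ show that $W$ is a union of
$\sigma_H$-classes and that
\begin{equation}
\label{on W}
a\,\sigma_H\,b\iff\delta(a,b)\in H\qquad\text{for all }a,b\in W.
\end{equation}
Put $\sigma=\sigma_{\{1\}}$. Since $W$ consists of isoterms, $\sigma$
contains all identities of $\mathcal V$.

Let $\rho_H$ be the fully invariant congruence generated by $\sigma$ and all
pairs $(a,b)\in W\times W$ with $\delta(a,b)\in H$. Put $\tau=\rho_G$.
By~\eqref{on W},
$$\sigma\subseteq\rho_H\subseteq\tau\cap\sigma_H.$$
We are going to prove that $H\mapsto\rho_H$ is an isomorphism from $\Sub(G)$
onto the interval $[\sigma,\tau]$ of the lattice of fully invariant
congruences. The main step is

\begin{lemma}
\label{key}
$\tau\cap\sigma_H=\rho_H$ for every subgroup $H$ of $G$.
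\end{lemma}

\begin{proof}
Let $(u,v)\in\tau\cap\sigma_H$. We have to show that $u\,\rho_H\,v$. Let $K$
be the $\tau$-class of $u$, let $Y=c(u)$, and let $\Omega$ be the set of
elementary maps taking $K$ into $W$. Since $\tau\subseteq\sigma_G$, every
other elementary map takes $K$ into $F\setminus W$. Hence, for $u',v'\in K$,
\begin{equation}
\label{test}
u'\,\sigma\,v'\iff\delta\bigl(\mu(u'),\mu(v')\bigr)=1
\ \text{ for all }\mu\in\Omega.
\end{equation}

In the monoid case all words in $K$ have the set of letters $Y$. Indeed, let
$x$ occur in $u'$ but not in $v'$. Let $\psi$ take $x$ to a letter outside
$X$ and erase all other letters. Then $w\psi(v')\in W$ and
$w\psi(u')\notin W$, so $(u',v')\notin\sigma_G$. In this case we argue by
induction on $|Y|$. We say that $K$ \emph{splits} if $Y$ is the union of
disjoint non-empty sets $Y_1$ and $Y_2$ such that
\begin{itemize}
\item[(i)] every map in $\Omega$ erases $Y_1$ or $Y_2$;
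\item[(ii)] $u'_{Y_1}u'_{Y_2}\in K$ for some $u'\in K$.
\end{itemize}
In the semigroup case, by convention, no class splits.

\smallskip

\emph{Case}~1: $K$ splits. Deletion of letters is an endomorphism of $A^*$,
so (ii) holds for every $u'\in K$. By~(i), each map in $\Omega$ takes the
same value at $u'$ and at $u'_{Y_1}u'_{Y_2}$. Hence these two words are
$\sigma$-related by~\eqref{test}. The pairs $(u_{Y_1},v_{Y_1})$ and
$(u_{Y_2},v_{Y_2})$ belong to $\tau\cap\sigma_H$, and therefore to $\rho_H$
by the induction hypothesis. Thus
$$u\ \sigma\ u_{Y_1}u_{Y_2}\ \rho_H\ v_{Y_1}v_{Y_2}\ \sigma\ v.$$

\smallskip

\emph{Case}~2: $K$ does not split. Let $\Omega'$ consist of the maps in
$\Omega$ that do not erase $Y$. In the semigroup case $\Omega'=\Omega$. In
the monoid case the maps in $\Omega\setminus\Omega'$ are constant on $K$.

By the definition of $\tau$, there is a sequence
$u\equiv u_0,u_1,\dots,u_k\equiv v$ of words from $K$ in which every step
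$(u_{i-1},u_i)$ either belongs to $\sigma$ or has the form
$\bigl(\kappa_i(a_i),\kappa_i(b_i)\bigr)$ with $\kappa_i$ elementary and
$a_i,b_i\in W$. Call a step \emph{essential} if it does not belong to
$\sigma$. We may assume that there is an essential step. Then
$\Omega'\ne\varnothing$ by~\eqref{test}.

Let $\bigl(\kappa(a),\kappa(b)\bigr)$ be an essential step, where
$\kappa=(p,\psi,q)$. We claim that
\begin{equation}
\label{claim}
\mu\kappa\text{ takes $W$ into $W$ and preserves $\delta$, for every }
\mu\in\Omega'.
\end{equation}
By $(*)$, it suffices to show that $\mu\kappa$ does not erase $X$. This is
automatic in the semigroup case.

In the monoid case, put $u'\equiv\kappa(a)$, $Y_2=c(pq)$ and
$Y_1=Y\setminus Y_2$. Note that $Y_1\subseteq c(\psi(a))$. Applying $(*)$ to
$\mu\kappa$, we see that every $\mu\in\Omega$ erases $c(\psi(a))$ or $Y_2$.
In particular, (i) holds. Since the step is essential, there is
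$\mu\in\Omega$ such that $\mu\kappa$ is not constant on $W$. This $\mu$ does
not erase $c(\psi(a))$, so it erases $Y_2$. Hence $Y_1\ne\varnothing$.

Further, the word
$$u''\equiv u'_{Y_1}u'_{Y_2}\equiv\psi(a)_{Y_1}\,u'_{Y_2}$$
is the image of $a$ under the elementary map $\kappa'$ whose components are
the empty word, the substitution $x\mapsto\psi(x)_{Y_1}$ and the word
$u'_{Y_2}$. If an elementary map $\mu$ takes $u''$ into $W$ then $(*)$,
applied to $\mu\kappa'$, shows that $\mu$ erases $Y_1$ or $Y_2$. By~(i), the
same is true if $\mu$ takes $u'$ into $W$. In both situations
$\mu(u')\equiv\mu(u'')$. Therefore $u'\,\sigma\,u''$, and (ii) holds. As $K$
does not split, $Y_2$ must be empty. Thus $c(\psi(a))=Y$, and $\mu\kappa$
erases $X$ only if $\mu$ erases $Y$. This proves~\eqref{claim}.

Let $g$ be the product of the elements $\delta(a_i,b_i)$ over all essential
steps, taken in their order. By~\eqref{test} and~\eqref{claim},
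$$\delta\bigl(\mu(u),\mu(v)\bigr)
=\prod_{i=1}^k\delta\bigl(\mu(u_{i-1}),\mu(u_i)\bigr)=g
\quad\text{for all }\mu\in\Omega'.$$
Since $u\,\sigma_H\,v$ and $\Omega'\ne\varnothing$, we have $g\in H$. Now let
$\bigl(\kappa(a),\kappa(b)\bigr)$ be the first essential step, so that
$u\,\sigma\,\kappa(a)$. Choose $b'\in W$ with $\delta(a,b')=g$. Then
$\kappa(a)\,\rho_H\,\kappa(b')$, and in particular $\kappa(b')\in K$. For
every $\mu\in\Omega'$,
$$\delta\bigl(\mu(u),\mu\kappa(b')\bigr)
=\delta\bigl(\mu\kappa(a),\mu\kappa(b')\bigr)
=g=\delta\bigl(\mu(u),\mu(v)\bigr),$$
whence $\delta\bigl(\mu\kappa(b'),\mu(v)\bigr)=1$. The last equality holds
also for $\mu\in\Omega\setminus\Omega'$, because such maps are constant on
$K$. By~\eqref{test}, we conclude that
$$u\ \sigma\ \kappa(a)\ \rho_H\ \kappa(b')\ \sigma\ v.$$
The lemma is proved.
\end{proof}

Let $\rho$ be any fully invariant congruence with
$\sigma\subseteq\rho\subseteq\tau$. Put
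$$H=\{\delta(a,b)\mid a,b\in W,\ a\,\rho\,b\}.$$
Suppose that $a,b\in W$ and $\delta(a,b)\in H$, say
$\delta(a,b)=\delta(a',b')$ with $a'\,\rho\,b'$. Since $S$ maps onto $G$,
there is $s\in S$ with $\delta\bigl(a,\varphi_s(a')\bigr)=1$. As $\varphi_s$
preserves $\delta$, also $\delta\bigl(\varphi_s(b'),b\bigr)=1$.
By~\eqref{on W},
$$a\ \sigma\ \varphi_s(a')\ \rho\ \varphi_s(b')\ \sigma\ b.$$
Thus, for $a,b\in W$, we have $a\,\rho\,b$ if and only if $\delta(a,b)\in H$.
Reflexivity, symmetry and transitivity of $\rho$ now show that $H$ is a
subgroup, and we get $\rho_H\subseteq\rho$.

Conversely, let $u\,\rho\,v$, and let $\mu$ be elementary. Then
$\mu(u)\,\rho\,\mu(v)$. Since $\rho\subseteq\sigma_G$, either both these
words lie outside $W$, or both lie in $W$ and
$\delta\bigl(\mu(u),\mu(v)\bigr)\in H$. Hence
$\rho\subseteq\tau\cap\sigma_H$, and $\rho=\rho_H$ by Lemma~\ref{key}.

So the map $H\mapsto\rho_H$ is onto $[\sigma,\tau]$. It evidently preserves
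order. If $\rho_H\subseteq\rho_{H'}$ then $\rho_H\subseteq\sigma_{H'}$, and
$H\subseteq H'$ by~\eqref{on W}. Therefore the map is a lattice isomorphism.
The varieties corresponding to the congruences in $[\sigma,\tau]$ form an
interval of $L(\mathcal V)$ anti-isomorphic to $\Sub(G)$.

Finally, let $L$ be countably coalgebraic. By Proposition~\ref{RT}, its dual
is isomorphic to an interval of $\Sub(\Gamma)$ for a countable group
$\Gamma$. The group $G$ has a free subgroup of countably infinite rank, and
this subgroup maps onto $\Gamma$. Taking preimages identifies $\Sub(\Gamma)$
with an interval of $\Sub(G)$. This yields the last claim of
Theorem~\ref{located}.\qed

\section{Proofs of Theorems~\ref{main} and~\ref{dichotomy}}
\label{rest}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Sufficiency} of c) is Theorem~\ref{located} applied to the variety of
all semigroups and to the variety of all monoids.

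\emph{Necessity}. The lattice of fully invariant congruences on $F$ is
algebraic. Its compact elements are the finitely generated ones, so there are
countably many of them. An interval $[\alpha,\beta]$ of this lattice is again
algebraic, and its compact elements are the joins of $\alpha$ with the
compact elements below $\beta$. Passing to the dual lattice, we obtain c)
from either a) or b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
The implication d)\,$\longrightarrow$\,a) follows from
Theorem~\ref{located}. The implication a)\,$\longrightarrow$\,b) holds
because $\Pi$ is algebraic and has countably many compact elements. The
partitions of the plane $\mathbb Q^2$ into parallel lines generate a copy of
the self-dual lattice $M_\omega$, and this gives b)\,$\longrightarrow$\,c).

c)\,$\longrightarrow$\,d). Suppose that some Zimin word is not an isoterm for
$\mathcal V$. We first check that every periodic subvariety of $\mathcal V$
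is locally finite. In the semigroup case, such a subvariety satisfies an
identity $x^i=x^{i+j}$ with $i,j\ge1$. Proposition~\ref{Sapir} applies to the
variety given within $\mathcal V$ by this identity.

In the monoid case, close a finite basis of $\mathcal V$ under deletion of
letters, and replace each identity of the form $u=1$ by $xu=ux=x$, where
$x\notin c(u)$. This defines a finitely based semigroup variety $\mathcal V'$
whose monoids are exactly the members of $\mathcal V$. If a non-trivial
identity $u=1$ occurred then $Z_1$ is not an isoterm for $\mathcal V'$.
Otherwise, an application of a basis identity that changes a Zimin word is an
application of an identity of $\mathcal V'$ with a non-erasing substitution.
So the previous paragraph applies to $\mathcal V'$ and gives the claim for
$\mathcal V$.

Now suppose that $L(\mathcal V)$ has a sublattice $M\cong M_\omega$. This
lattice is infinite and simple, so every homomorphism from $M$ to a finite
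lattice is constant. Periodic varieties form an ideal of the lattice of all
varieties, and its complement is the filter of varieties all of whose
identities are balanced (each letter occurs equally often on both sides).
Hence the members of $M$ are either all periodic or all non-periodic.

In the first situation the greatest member of $M$ is locally finite. Restrict
the fully invariant congruences of the members of $M$ to words over
$\{z_1,\dots,z_k\}$. Restriction preserves meets, and it preserves joins
because these words form a retract of $F$. Only finitely many restrictions
occur, since all of them contain one congruence of finite index. In the
second situation, restrict the congruences to the finite set of words of
length $k$ over $\{z_1,\dots,z_k\}$. This set is a union of classes of each
of them, so again meets and joins are preserved. In both situations we
obtain, for $k=1,2,\dots$, homomorphisms from $M$ to finite lattices (with
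the order reversed) which together separate the elements of $M$. This is a
contradiction.
\end{proof}

\begin{remark}
The bound on the number of letters in Theorem~\ref{located} cannot be
dropped. All Zimin words are isoterms for the variety generated by the
six-element Brandt monoid. But this variety is locally finite, so its
subvariety lattice does not contain $M_\omega$ by the argument just given.
\end{remark}

\begin{remark}
Restriction to finitely many letters also shows that a finite interval
consisting of locally finite varieties is dual to an interval in the
congruence lattice of a finite algebra, namely of a relatively free semigroup
or monoid equipped with its endomorphisms. In view of the recently announced
negative solution of the finite lattice representation
problem~\cite{OpenAI-26}, locally finite varieties cannot be expected to
suffice even for the finite lattices in Corollary~\ref{finite}. None of our
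proofs depends on that announcement. We do not know whether every finite
lattice is isomorphic to an interval consisting of finitely based varieties.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BEM-79}
D.~R. Bean, A.~Ehrenfeucht and G.~F. McNulty, \emph{Avoidable patterns in
strings of symbols}, Pacific J. Math. \textbf{85} (1979), 261--294.

\bibitem{Burris-Nelson-71}
S.~Burris and E.~Nelson, \emph{Embedding the dual of $\Pi_\infty$ in the
lattice of equational classes of semigroups}, Algebra Universalis \textbf{1}
(1971), 248--253.

\bibitem{Gusev-17}
S.~V. Gusev, \emph{On the lattice of overcommutative varieties of monoids},
arXiv:1702.08749.

\bibitem{Gusev-22}
S.~V. Gusev, \emph{Minimal monoids generating varieties with complex
subvariety lattices}, arXiv:2211.16012.

\bibitem{Gusev-Lee-20}
S.~V. Gusev and E.~W.~H. Lee, \emph{Varieties of monoids with complex
lattices of subvarieties}, Bull. London Math. Soc. \textbf{52} (2020),
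762--775.

\bibitem{GLV-22}
S.~V. Gusev, E.~W.~H. Lee and B.~M. Vernikov, \emph{The lattice of varieties
of monoids}, Japan. J. Math. \textbf{17} (2022), 117--183.

\bibitem{Jezek-76}
J.~Je\v{z}ek, \emph{Intervals in the lattice of varieties}, Algebra
Universalis \textbf{6} (1976), 147--158.

\bibitem{OpenAI-26}
OpenAI, \emph{A negative solution to the finite lattice representation
problem}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{Repnitskii-Tuma-08}
V.~Repnitski\v{\i} and J.~T\r{u}ma, \emph{Intervals in subgroup lattices of
countable locally finite groups}, Algebra Universalis \textbf{59} (2008),
49--71.

\bibitem{Sapir-87}
M.~V. Sapir, \emph{Problems of Burnside type and the finite basis property in
varieties of semigroups}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{51} (1987),
319--340; English translation: Math. USSR-Izv. \textbf{30} (1988), 295--314.

\bibitem{SV-10}
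V.~Yu. Shaprynski\v{\i} and B.~M. Vernikov, \emph{Lower-modular elements of
the lattice of semigroup varieties.~III}, arXiv:1002.4597.

\bibitem{SVV-09}
L.~N. Shevrin, B.~M. Vernikov and M.~V. Volkov, \emph{Lattices of semigroup
varieties}, Russian Math. (Iz. VUZ) \textbf{53} (2009), no.~3, 1--28.

\bibitem{Tuma-89}
J.~T\r{u}ma, \emph{Intervals in subgroup lattices of infinite groups},
J.~Algebra \textbf{125} (1989), 367--399.

\bibitem{Volkov-94}
M.~V. Volkov, \emph{Young diagrams and the structure of the lattice of
overcommutative semigroup varieties}, in: P.~M. Higgins (ed.), Transformation
Semigroups, University of Essex, Colchester, 1994, 99--110.

\bibitem{Zimin-82}
A.~I. Zimin, \emph{Blocking sets of terms}, Mat. Sb. \textbf{119} (1982),
363--375 (in Russian).

\end{thebibliography}

\end{document}
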